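\documentclass[11pt]{amsart}
\usepackage[british]{babel}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,enumerate}
\usepackage[margin=28mm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\PTS}{\textsf{PTS}}
\newcommand{\PTSC}{\textsf{PTSC}}
\newcommand{\PS}{\textsf{PS}}
\newcommand{\EP}{\textsf{EP}}
\newcommand{\CF}{\textsf{CF}}
\newcommand{\UU}{\textsf{U}_\infty}
\newcommand{\vr}{\vdash_{\mathsf r}}
\newcommand{\vcf}{\vdash_{\mathsf{cf}}}
\newcommand{\wf}{\ \mathsf{wf}}
\newcommand{\nf}{\mathsf{nf}}
\newcommand{\ty}{\mathsf{ty}}
\newcommand{\red}{\twoheadrightarrow}
\newcommand{\co}{{:}}
\newcommand{\rn}[1]{\textsf{#1}}
\newcommand{\inn}{\mathsf{in}}
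\newcommand{\out}{\mathsf{out}}
\newcommand{\HH}{\mathsf H}
\newcommand{\KK}{\mathsf K}
\newcommand{\Rel}{\mathcal R}

\title[Expansion Postponement and cut-free typing]{Expansion Postponement and Cut-Free Typing\\ in Pure Type Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Pollack's \emph{Expansion Postponement} conjecture says that, in a Pure Type System (\PTS), expansions of types can be delayed until the last step of a derivation. We refute it. In the system with $\mathsf{Type}:\mathsf{Type}$, and also in a functional system without cyclic axioms, we construct a closed normal term that has a normal type but no derivation in which types are only reduced. The same term refutes the conjecture of Lengrand, Dyckhoff and McKinna that typable normal forms have cut-free derivations in their focused sequent calculus, once the stoup is kept normal. We then prove both conjectures for every \PTS, functional or not, whose types are strongly normalising. By the recent solution of the Barendregt--Geuvers--Klop conjecture this covers all weakly normalising systems, and it also covers non-normalising ones such as $\lambda U$. In these systems, every normal proof found by focused proof-search can be type-checked with neither cuts nor conversions.
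\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

In a \emph{Pure Type System} (\PTS)~\cite{Bar92}, typing a term involves typing some of its types. The rule for $\lambda x\co A.M$ asks for a sort for $\Pi x\co A.B$, where $B$ is the type of $M$. A derivation may use the conversion rule to choose a convenient $B$. A type-checker has less freedom: it computes a type for $M$, and can then only reduce it. Pollack~\cite{Pol92} conjectured that nothing is lost in this way. This is \emph{Expansion Postponement} (\EP), Problem~23 of the TLCA list~\cite{TLCA}; see also~\cite{JMP94,Song97}. Poll~\cite{Poll98} proved it for normalising systems, and Barthe~\cite{Barthe99} for injective systems with a modified abstraction rule. Guti\'errez and Ruiz~\cite{GR03} showed that it is necessary for cut-elimination in their sequent calculus.

A related question arises in proof-search. Lengrand, Dyckhoff and McKinna~\cite{LDM11} associate with each \PTS\ a focused sequent calculus \PTSC\ and a cut-free search system \PS, and prove \PS\ sound and complete. System \PS\ does not check types. Their soundness theorem therefore turns a \PS-derivation into a typing derivation that may contain cuts and expansions anywhere. They conjecture~\cite[\S5]{LDM11} that every typable normal form has a cut-free typing derivation, provided the left rule for $\Pi$ normalises the type that it puts in the stoup. We call this property \CF.

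We prove the following results.
\begin{enumerate}[$\bullet$]
\item \emph{Both conjectures are false} (Theorem~\ref{th:fail}). They fail in $\lambda{*}$, the system with $\mathsf{Type}:\mathsf{Type}$, for a closed normal term with a normal type.
\item \emph{Both hold in every \PTS\ whose types are strongly normalising} (Theorems~\ref{th:cf} and~\ref{th:ep}). No functionality is assumed, and terms other than types may diverge. Using~\cite{OAI26}, we obtain \CF\ for all weakly normalising systems. This strengthens the soundness theorem of~\cite{LDM11} (Corollary~\ref{cor:ps}).
\end{enumerate}

The counterexample exploits the fact that the application rule performs a substitution in a type. We declare variables whose types contain the bodies of certain combinators. Computing the type of a call then executes one step of that call, and leaves the next call inside the type, under a $\lambda$. If the combinators do not terminate, neither does the checking of these types. An ordinary derivation escapes by hiding the next call behind an expansion. The combinators come from Coquand's variant~\cite{Coq23} of Hurkens' paradox~\cite{Hur95}, and we type the construction with a unary parametricity translation, in the style of~\cite{BL11}.

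The positive result rests on the well-foundedness of passing from a normal term to its subterms and their normal types. Dowek, Huet and Werner~\cite{DHW} proved such a theorem for the cube. They use de Vrijer's marked terms, and store the marks in vacuous redexes of the Calculus of Constructions. We borrow both ideas. An arbitrary \PTS\ may lack the products needed for these redexes, and the new step is to show that every indispensable mark can be stored with the products that are available. This uses an induction over a preorder on sorts; an induction of a similar kind, over components of a graph of sort profiles, appears in~\cite{OAI26}.

The table places these results among earlier ones.
\begin{center}\small
\begin{tabular}{|l|l|l|}
\hline
&Systems&Result\\\hline
\cite{DHW}&the cube&well-foundedness of normal typing\\
\cite{Poll98}&normalising&\EP\\
\cite{Barthe99}&injective&\EP, with a modified abstraction rule\\
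\cite{LDM11}&all&\PS\ sound and complete; \CF\ conjectured\\
\cite{OAI26}&all&weak normalisation implies strong normalisation\\
This paper&$\lambda{*}$, among others&\EP\ and \CF\ fail\\
This paper&types strongly normalising&\EP\ and \CF\ hold\\\hline
\end{tabular}
\end{center}

Section~\ref{sec:systems} defines the typing systems. Section~\ref{sec:fail} gives the counterexample. Section~\ref{sec:good}, which is independent of it, proves the well-foundedness theorem, and Section~\ref{sec:cf} applies that theorem to cut-free typing and proof-search. A conclusion follows, and an appendix proves Subject Reduction for marked terms.

\section{Syntax and typing systems}\label{sec:systems}

\subsection{Pure Type Systems}

A \PTS\ is given by a set $\mathcal S$ of sorts, axioms $\mathcal A\subseteq\mathcal S^2$ and rules $\Rel\subseteq\mathcal S^3$. Its terms are
\[M,N,A,B::=x\mid s\mid \Pi x\co A.B\mid\lambda x\co A.M\mid M\,N ,\]
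taken up to renaming of bound variables. We write $\red$ for many-step $\beta$-reduction, which also acts in annotations, and $\nf(M)$ for the normal form of $M$ if it exists. The typing rules are in Fig.~\ref{fig:pts}.

\begin{figure}[ht]
\begin{gather*}
\frac{}{\emptyset\wf}\ \rn{empty}\qquad
\frac{\Gamma\vdash A:s\quad x\notin\mathsf{Dom}(\Gamma)}{\Gamma,x\co A\wf}\ \rn{extend}\qquad
\frac{\Gamma\wf\quad(s,s')\in\mathcal A}{\Gamma\vdash s:s'}\ \rn{sort}\\[4pt]
\frac{\Gamma\vdash A:s_1\quad\Gamma,x\co A\vdash B:s_2\quad(s_1,s_2,s_3)\in\Rel}{\Gamma\vdash\Pi x\co A.B:s_3}\ \rn{prod}\qquad
\frac{\Gamma\wf\quad(x\co A)\in\Gamma}{\Gamma\vdash x:A}\ \rn{var}\\[4pt]
\frac{\Gamma\vdash\Pi x\co A.B:s\quad\Gamma,x\co A\vdash M:B}{\Gamma\vdash\lambda x\co A.M:\Pi x\co A.B}\ \rn{abs}\qquad
\frac{\Gamma\vdash M:\Pi x\co A.B\quad\Gamma\vdash N:A}{\Gamma\vdash M\,N:B[N/x]}\ \rn{app}\\[4pt]
\frac{\Gamma\vdash M:A\quad\Gamma\vdash B:s\quad A=_\beta B}{\Gamma\vdash M:B}\ \rn{conv}
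\end{gather*}
\caption{Natural deduction rules}\label{fig:pts}
\end{figure}

A \emph{type} in the environment $\Gamma$ is a term $A$ with $\Gamma\vdash A:s$ for some $s$. A term $x\,M_1\ldots M_n$ with $n\ge0$ is \emph{neutral}. The \emph{local environment} of a subterm extends $\Gamma$ by the binders above it. An environment or judgement is \emph{normal} if all its terms are.

We freely use the following standard facts, valid in every \PTS\ (see~\cite{Bar92}, or~\cite[\S2]{OAI26}).
\begin{enumerate}[$\bullet$]
\item Reduction is confluent. Typing is preserved by thinning, by typed substitution, and by replacing a declared type by a convertible type.
\item \emph{Generation}: any type of a term is convertible to the type given by an instance, with derivable premisses, of the rule for its outermost constructor.
\item If $\Gamma\vdash M:A$, then $A$ is a sort or a type, and $\Gamma\vdash M':A$ whenever $M\red M'$ (\emph{Subject Reduction}).
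\item All types of a neutral term are convertible, and each of them has a sort. A typable normal application is neutral.
\end{enumerate}

\subsection{Expansion Postponement}

The system $\vr$ is obtained by replacing \rn{conv} with
\[\frac{\Gamma\vdash M:A\quad A\red B}{\Gamma\vdash M:B}\ \rn{red}.\]
By Subject Reduction, $\vr$ is contained in $\vdash$.\footnote{The presentation with start and weakening rules defines the same relations $\vdash$ and $\vr$: weakening is admissible here, and \rn{var} and \rn{sort} are admissible there.}

\begin{defi}
A \PTS\ satisfies \EP\ if, whenever $\Gamma\vdash M:A$, there is $A'$ with $A\red A'$ and $\Gamma\vr M:A'$.
\end{defi}

\subsection{Cut-free typing}

In a \PTSC, the term $x\,M_1\ldots M_n$ is written $x\,l$, where $l$ is the list $M_1\cdot\ldots\cdot M_n\cdot[\,]$. The translations of~\cite[\S\S2,\,4]{LDM11} identify the typable normal forms of a \PTSC\ with those of its \PTS, and preserve conversion and typing. We make this identification throughout. The cut-free system $\vcf$ of the conjecture consists of \rn{empty}, \rn{extend}, \rn{sort}, \rn{prod}, \rn{abs}, and the rules of Fig.~\ref{fig:cf}. The type after the semicolon is the \emph{stoup}.

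\begin{figure}[ht]
\begin{gather*}
\frac{(x\co A)\in\Gamma\quad\Gamma;A\vdash l:C}{\Gamma\vdash x\,l:C}\ \rn{select}\qquad
\frac{\Gamma\vdash A:s}{\Gamma;A\vdash[\,]:A}\ \rn{axiom}\\[4pt]
\frac{\Gamma\vdash\Pi x\co A.B:s\quad\Gamma\vdash M:A\quad\Gamma;\nf(B[M/x])\vdash l:C}{\Gamma;\Pi x\co A.B\vdash M\cdot l:C}\ \Pi\rn{L}
\end{gather*}
\caption{Cut-free rules with a normal stoup}\label{fig:cf}
\end{figure}

A \PTSC\ also has three conversion rules, each with a premiss typing the new type. They contribute nothing in the absence of cuts. Indeed, all subjects are then normal. By induction, every type or stoup in a derivable statement is a sort or the subject of a derivable statement. Hence all judgements are normal, and all conversions are identities. So we omit these rules.

\begin{defi}
A \PTS\ satisfies \CF\ if $\Gamma\vcf M:A$ holds for every derivable normal judgement $\Gamma\vdash M:A$.
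\end{defi}

\begin{lem}\label{lem:cfr}
If $\Gamma\vcf M:A$ then $\Gamma\vr M:A$.
\end{lem}
\begin{proof}
By induction on derivations, together with the same claim for well-formedness and the following claim for lists. If $\Gamma;B\vcf M_1\cdot\ldots\cdot M_n\cdot[\,]:C$, then $\Gamma$ is well-formed in $\vr$, and $\Gamma\vr t:B$ implies $\Gamma\vr t\,M_1\ldots M_n:C$. Rule $\Pi\rn L$ becomes \rn{app} followed by \rn{red}.
\end{proof}

\section{Failure of Expansion Postponement}\label{sec:fail}

Let $\UU$ be the \PTS\ with sorts $\star_0,\star_1,\ldots$, axioms $(\star_i,\star_{i+1})$, and all rules $(\star_i,\star_j,\star_j)$. Let $\UU^+$ be its subsystem without $\star_0$. We write $\diamond$, $*$ and $\Box$ for $\star_0$, $\star_1$ and $\star_2$. A \emph{morphism} between two systems is a map on sorts that preserves axioms and rules. Every \PTS\ has a morphism to $\lambda{*}$, the system with a single sort, axiom and rule.

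\begin{thm}\label{th:fail}
In any \PTS\ that receives a morphism from $\UU$, in particular in $\UU$ and in $\lambda{*}$, there are closed normal terms $M$ and $A$ such that
\begin{enumerate}[\em(1)]
\item $\vdash M:A$;
\item $\Delta\vr M:C$ holds for no $\Delta$ and $C$.
\end{enumerate}
Hence both \EP\ and \CF\ fail in that system.
\end{thm}

\subsection{An infinite sequence of calls}

We work in $\UU^+$, with a variable $O:*$. The following definitions are those of~\cite{Coq23}, with $O$ in place of falsity. Write $TX$ for $(X\to*)\to*$, and put
\begin{align*}
V&:=\Pi X\co\Box.(TX\to X)\to X,\\
\inn&:=\lambda u\co TV.\lambda X\co\Box.\lambda f\co TX\to X.\ f\,\bigl(\lambda q\co X\to*.\,u\,(\lambda x\co V.\,q\,(x\,X\,f))\bigr),\\
\out&:=\lambda x\co V.\ x\,(TV)\,\bigl(\lambda v\co T(TV).\lambda q\co V\to*.\,v\,(\lambda u\co TV.\,q\,(\inn\,u))\bigr),\\
\delta&:=\lambda x\co V.\,\inn\,(\out\,x),\qquad p^\delta:=\lambda x\co V.\,p\,(\delta\,x),\\
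\varphi(x)&:=\Pi p\co V\to*.\ p\,(\delta\,x)\to\out\,x\,p\to O,\qquad p_0:=\lambda x\co V.\varphi(x),\\
\psi(p)&:=\Pi x\co V.\ p\,x\to\out\,x\,p\to O,\qquad x_0:=\inn\,(\lambda p\co V\to*.\psi(p)).
\end{align*}
Then $V:\Box$, $\inn:TV\to V$ and $\out:V\to TV$. Unfolding gives $\out\,(\inn\,u)\,p=_\beta u\,p^\delta$, and therefore
\begin{equation}\label{eq:out}
\out\,(\delta\,x)\,p=_\beta\out\,x\,p^\delta,\qquad\out\,x_0\,p=_\beta\psi(p^\delta).
\end{equation}

The types of sort $\Box$ above can be read as types of System~$F$ with a base type $*$. Products $A\to B$ and $\Pi x\co\tau.B$ of sort $*$ can be read as constants applied to $A,B$ and to $\lambda x\co\tau.B$, respectively. Call a term \emph{logical} if, under this reading, it is a type or a typable term of System~$F$. All the terms displayed above are logical. Logical terms are strongly normalising~\cite{Gir72}.

Next we declare four variables, the \emph{combinators}, in the order of the table below. Each combinator $F$ has a list of parameters $\Delta_F$, is declared with type $\Pi\Delta_F.O$, and has an associated \emph{body} $r_F$. There is no reduction rule for combinators.
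\[
\begin{array}{|c|l|l|}\hline
F&\Delta_F&r_F\\\hline
\HH_1&x\co V,\ h\co\varphi(x),\ p\co V\to*,\ a\co p\,(\delta\,(\delta\,x)),\ b\co\out\,(\delta\,x)\,p&h\ p^\delta\ a\ b\\
\KK_1&p\co V\to*,\ k\co\psi(p),\ x\co V,\ a\co p^\delta\,x,\ b\co\out\,x\,p^\delta&k\ (\delta\,x)\ a\ b\\
\KK_0&x\co V,\ h\co p_0\,x,\ b\co\out\,x\,p_0&h\ p_0\ (\HH_1\,x\,h)\ b\\
\HH_0&p\co V\to*,\ a\co p\,(\delta\,x_0),\ k\co\out\,x_0\,p&k\ x_0\ a\ (\KK_1\,p^\delta\,k)\\\hline
\end{array}
\]
Thus
\[\HH_1:\Pi x\co V.\varphi(x)\to\varphi(\delta\,x),\quad
\KK_1:\Pi p\co V\to*.\psi(p)\to\psi(p^\delta),\quad
\KK_0:\psi(p_0),\quad\HH_0:\varphi(x_0).\]
Each body mentions only earlier combinators, and has type $O$ under $\Delta_F$. For $\HH_1$ and $\KK_1$, use the first equation of~\eqref{eq:out} on the type of $b$. For $\KK_0$, note that $\HH_1\,x\,h:p_0\,(\delta\,x)$. For $\HH_0$, the second equation gives $k:\psi(p^\delta)$ and $\KK_1\,p^\delta\,k:\out\,x_0\,p^\delta$. Similarly
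\[t_0:=\KK_0\ x_0\ \HH_0\ (\KK_1\,p_0\,\KK_0)\]
has type $O$.

A \emph{call} is a term $F\,\vec e$ of type $O$ with one argument for each parameter of $F$. Its \emph{successor} is $r_F[\vec e/\Delta_F]$, which has type $O$ by substitution.

\begin{lem}\label{lem:calls}
There is an infinite sequence of calls $t_0,t_1,\ldots$ in which $t_{n+1}$ is the successor of $t_n$.
\end{lem}
\begin{proof}
With $e$ ranging over logical terms, let
\[\mathbf h::=\HH_0\mid\HH_1\,e\,\mathbf h,\qquad\mathbf k::=\KK_0\mid\KK_1\,e\,\mathbf k .\]
Terms of type $O$ of the form $\mathbf h'\,e\,\mathbf h\,\mathbf k$ or $\mathbf k'\,e\,\mathbf h\,\mathbf k$ are calls, and $t_0$ is one of them. Their successors are again of these forms:
\begin{align*}
\HH_0\,e\,\mathbf h\,\mathbf k&\mapsto\mathbf k\,x_0\,\mathbf h\,(\KK_1\,e^\delta\,\mathbf k),&
\HH_1\,e'\,\mathbf h'\,e\,\mathbf h\,\mathbf k&\mapsto\mathbf h'\,e^\delta\,\mathbf h\,\mathbf k,\\
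\KK_0\,e\,\mathbf h\,\mathbf k&\mapsto\mathbf h\,p_0\,(\HH_1\,e\,\mathbf h)\,\mathbf k,&
\KK_1\,e'\,\mathbf k'\,e\,\mathbf h\,\mathbf k&\mapsto\mathbf k'\,(\delta\,e)\,\mathbf h\,\mathbf k.\qedhere
\end{align*}
\end{proof}

\subsection{Moving the calls into types}

Give each variable $x$ a fresh companion $\dot x$. Figure~\ref{fig:double} translates a term $M$ of $\UU^+$ into two terms $M^\circ$ and $M^\bullet$ of $\UU$. For an environment $\Gamma$, let $\widehat\Gamma$ replace each $x\co A$ by $x\co A^\circ,\ \dot x\co A^\bullet x$. For a list $\vec e$, let $\widehat e$ be the list $e_1^\circ,e_1^\bullet,e_2^\circ,e_2^\bullet,\ldots$

\begin{figure}[ht]
\[
\begin{array}{|c|l|l|}\hline
M&M^\circ&M^\bullet\\\hline
x&x&\dot x\\
\star_i&\star_i&\lambda X\co\star_i.\,X\to\star_{i-1}\\
\Pi x\co A.B&\Pi x\co A^\circ.\Pi\dot x\co A^\bullet x.\,B^\circ&\lambda f\co M^\circ.\,\Pi x\co A^\circ.\Pi\dot x\co A^\bullet x.\,B^\bullet(f\,x\,\dot x)\\
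\lambda x\co A.N&\lambda x\co A^\circ.\lambda\dot x\co A^\bullet x.\,N^\circ&\lambda x\co A^\circ.\lambda\dot x\co A^\bullet x.\,N^\bullet\\
N\,L&N^\circ\,L^\circ\,L^\bullet&N^\bullet\,L^\circ\,L^\bullet\\\hline
\end{array}
\]
\caption{From $\UU^+$ to $\UU$}\label{fig:double}
\end{figure}

\begin{lem}\label{lem:double}\hfill
\begin{enumerate}[\em(1)]
\item $(M[N/x])^\circ=M^\circ[N^\circ/x,N^\bullet/\dot x]$, and likewise for $\bullet$. Both translations preserve $\red$.
\item If $\Gamma\vdash M:A$ in $\UU^+$, then $\widehat\Gamma\vdash M^\circ:A^\circ$ and $\widehat\Gamma\vdash M^\bullet:A^\bullet M^\circ$ in $\UU$.
\end{enumerate}
\end{lem}
\begin{proof}
The equations in (1) follow by induction on $M$, and show that a $\beta$-contraction is translated into two.

For (2), use induction on derivations. For a type $A:\star_i$, the claim amounts to $A^\circ:\star_i$ and $A^\bullet:A^\circ\to\star_{i-1}$. This gives the case \rn{extend}, and \rn{var} is immediate. For \rn{sort}, we have $\star_i^\bullet:\star_i\to\star_i$, and this type is convertible to $\star_{i+1}^\bullet\,\star_i$. For \rn{prod} with $B:\star_j$, the products in the two translations have sorts $\star_j$ and $\star_{j-1}$. The cases \rn{abs} and \rn{app} follow from (1) and
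\[(\Pi x\co A.B)^\bullet\,f\red\Pi x\co A^\circ.\Pi\dot x\co A^\bullet x.\,B^\bullet(f\,x\,\dot x).\]
The case \rn{conv} follows from (1).
\end{proof}

We now change the translations of $O$ and of the combinators, by substituting terms for these variables and their companions. First put
\[O^\circ:=\diamond,\qquad O^\bullet:=\lambda Y\co\diamond.Y.\]
These have the required types $*$ and $\diamond\to\diamond$. So a term $t:O$ now yields a type $t^\circ:\diamond$ with an inhabitant $t^\bullet:t^\circ$.

Next take the combinators in order. Let $\widehat x_F$ list the variables of $\widehat\Delta_F$, and declare two new variables
\begin{align*}
G_F&:\Pi\widehat\Delta_F.\ (\diamond\to r_F^\circ)\to\diamond,\\
z_F&:\Pi\widehat\Delta_F.\ E_F,\qquad\text{where }E_F:=G_F\ \widehat x_F\ (\lambda d\co\diamond.\,r_F^\bullet).
\end{align*}
These declarations are well-formed, because $r_F$ uses only earlier combinators and so $r_F^\bullet:r_F^\circ:\diamond$. Put
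\[F^\circ:=\lambda\widehat\Delta_F.E_F,\qquad F^\bullet:=z_F .\]
The term $F^\circ$ has type $\Pi\widehat\Delta_F.\diamond$, which is $(\Pi\Delta_F.O)^\circ$. Moreover
\begin{equation}\label{eq:expand}
(\Pi\Delta_F.O)^\bullet F^\circ\ \red\ \Pi\widehat\Delta_F.\,F^\circ\,\widehat x_F\ \red\ \Pi\widehat\Delta_F.E_F ,
\end{equation}
so $z_F$ has the required type too, by an \emph{expansion}.

Let $\Gamma_0$ consist of these eight declarations, and let $M_n:=\lambda d\co\diamond.\,t_n^\bullet$. By Lemma~\ref{lem:double} and substitution,
\begin{equation}\label{eq:typed}
\Gamma_0\vdash M_n:\diamond\to t_n^\circ .
\end{equation}
If $t_n=F\,\vec e$, then Lemma~\ref{lem:double}(1) gives the syntactic identities
\begin{equation}\label{eq:step}
t_n^\bullet=z_F\,\widehat e,\qquad E_F[\widehat e/\widehat x_F]=G_F\ \widehat e\ M_{n+1}.
\end{equation}

\subsection{Infinite descent}

Call an environment \emph{faithful} if it declares each $z_F$ with a reduct of its type in $\Gamma_0$.

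\begin{prop}\label{prop:descent}
If $\Gamma$ is faithful and $M_n\red N$ for some $n$, then $\Gamma\vr N:C$ holds for no $C$.
\end{prop}
\begin{proof}
We use two properties of $\vr$.
\begin{enumerate}[(a)]
\item A derivation typing a term contains, for each subterm, a derivation typing that subterm in its local environment. This is an induction on derivations; the annotation of an abstraction is reached through the first premiss of \rn{abs}.
\item If $z$ is declared with type $\Pi x_1\co A_1\ldots\Pi x_m\co A_m.E$ and $\Gamma\vr z\,e_1\ldots e_m:B$, then $E[\vec e/\vec x]\red B$. Indeed, by induction on $i$, every type of $z\,e_1\ldots e_i$ is a reduct of the corresponding instance of $\Pi x_{i+1}\co A_{i+1}\ldots\Pi x_m\co A_m.E$, since only \rn{var}, \rn{app} and \rn{red} can derive it.
\end{enumerate}
Suppose the proposition false, and take a derivation of least size, over all $\Gamma$, $n$, $N$ and $C$. Let $t_n=F\,\vec e$. As $z_F$ is a variable, $N=\lambda d\co\diamond.\,z_F\,\vec e\,'$, where $\vec e\,'$ is a list of reducts of $\widehat e$. Apart from uses of \rn{red}, the derivation ends with \rn{abs}, whose premisses are
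\[\Gamma\vr\Pi d\co\diamond.B:s\qquad\text{and}\qquad\Gamma,d\co\diamond\vr z_F\,\vec e\,':B .\]
By (b), faithfulness and~\eqref{eq:step}, $B$ is a reduct of $G_F\,\widehat e\,M_{n+1}$. As $G_F$ is a variable, the last argument of $B$ is a reduct of $M_{n+1}$. By (a), the derivation of the first premiss contains a derivation typing this reduct in a faithful environment. This contradicts minimality.
\end{proof}

Together with~\eqref{eq:typed}, this already refutes \EP. To refute \CF\ as well, we normalise the example.

\subsection{Normal forms}

\begin{lem}\label{lem:wn}
The types in $\Gamma_0$, and all the terms $t_n^\circ$ and $t_n^\bullet$, have normal forms.
\end{lem}
\begin{proof}
First let $L$ be a typable normal term of $\UU^+$ without combinators. We claim that $L^\circ$ and $L^\bullet$ have normal forms, and that if $L$ is a type then so does $L^\bullet N$, for every normal neutral $N$. Use induction on $L$. Sorts and $O$ are immediate. Any other neutral $L$ has neutral translations, whose arguments are covered by the induction hypothesis. For abstractions and products, the hypothesis covers $A^\circ$, $A^\bullet x$, the translated bodies, and $B^\bullet(N\,x\,\dot x)$. Since the translations preserve reduction, the claim extends to all logical terms.

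Next consider typable terms
\[q::=y\mid\HH_0\mid\KK_0\mid\HH_1\,e\,q\mid\KK_1\,e\,q ,\]
where $e$ is logical and $y$ is a parameter. Give $y$ weight $0$, give $\HH_0$ and $\KK_0$ weight $2$, and let the last two forms add $1$ to the weight. We show by induction on weight that $q^\circ$ and $q^\bullet$ have normal forms.

The term $q^\bullet$ is a variable applied to terms already covered. If $q$ has head $F$, then $q^\circ$ reduces to an abstraction, over the remaining parameters, of $G_F\,\widehat e\,(\lambda d\co\diamond.\,r^\bullet)$, where $r=r_F[\vec e/\Delta_F]$ and $\vec e$ lists the arguments of $q$ and the remaining parameters. The annotations have the form $L^\circ$ or $L^\bullet y$ with $L$ logical, and $\widehat e$ is already covered. By inspection of the four bodies, $r=q_1\,e'\,q_2\,q_3$ with $e'$ logical and each $q_i$ lighter than $q$. Since $q_1^\bullet$ is neutral, $r^\bullet$ has a normal form. This completes the induction.

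Every $r_F$ and every $t_n$ has the form $q_1\,e\,q_2\,q_3$, so $r_F^\bullet$ and $t_n^\bullet$ have normal forms. So does $r_F^\circ$, whose head is a parameter. Finally, $t_n^\circ\red G_F\,\widehat e\,M_{n+1}$ when $t_n=F\,\vec e$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:fail}]
In $\UU$, let
\[M:=\nf(\lambda\Gamma_0.M_0),\qquad A:=\nf(\Pi\Gamma_0.\,\diamond\to t_0^\circ).\]
These exist by Lemma~\ref{lem:wn}. All products are allowed, so $\vdash M:A$ by~\eqref{eq:typed}. By property (a), a derivation of $\Delta\vr M:C$ would contain one that types $\nf(M_0)$ in a faithful environment, contrary to Proposition~\ref{prop:descent}. By Lemma~\ref{lem:cfr}, $M$ has no cut-free derivation either.

A morphism preserves typing, reduction and normality. The proof of Proposition~\ref{prop:descent} uses nothing about the axioms and rules, so it also applies to the images of our terms.
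\end{proof}

\begin{rem}
The proof survives if \rn{app} only requires the type of the argument to be convertible to the domain. So a type-checker cannot accept $M$ if it only reduces inferred types and recursively checks the product at each abstraction. By~\cite{GR03}, cut-elimination also fails for $\lambda{*}$ in the sequent calculus of Guti\'errez and Ruiz. Note finally that every term and type along the descent has a normal form, by Lemma~\ref{lem:wn}. The obstacle is that the normal type of each call contains the next call.
\end{rem}

\section{Well-foundedness of normal typing}\label{sec:good}

Throughout this section, the \PTS\ has finitely many sorts and all its types are strongly normalising. All environments are well-formed. For a typable neutral term $t$, let $\ty(t)$ be its unique normal type. A \emph{node} of a normal term is an occurrence of an application in it.

\subsection{Good terms}

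\begin{defi}
\emph{Goodness} of a typable normal term in an environment is defined inductively.
\begin{enumerate}[$\bullet$]
\item Variables and sorts are good.
\item $\Pi y\co A.B$ and $\lambda y\co A.B$ are good if $A$ and $B$ are good in their local environments.
\item $t\,u$ is good if $t$, $u$ and $\ty(t\,u)$ are good.
\end{enumerate}
An environment is good if all its declared types are normal and good.
\end{defi}

Adding declarations changes neither $\ty$ nor goodness. In a good environment, $\ty(t)$ is good for every good neutral $t$. The aim of this section is the following theorem.

\begin{thm}\label{th:good}
Every normal term that is typable in a normal environment is good.
\end{thm}

\subsection{A preorder on sorts}

For a sort $c$, a \emph{$c$-pair} in $\Gamma$ is a pair $(t,A)$ with $\Gamma\vdash t:A$ and $\Gamma\vdash A:c$. We then call $t$ a \emph{$c$-term}. A pair is \emph{contained} in another if each of its two entries occurs in an entry of the other, with none of its free variables captured.

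Consider a node $t\,u$, with $\ty(t)=\Pi y\co A.B$. A sort $a$ is a \emph{domain sort} of the node if $A:a$, $B:b$ and $(a,b,c)\in\Rel$ for some $b$ and $c$. Every node has a domain sort, by generation, and may have several.

A \emph{wrapper} for the node is a context $(\lambda z\co D.[\,\cdot\,])\,Q$, where $z$ is fresh, $(Q,D)$ is an $a$-pair in the local environment, and $a$ is a domain sort of the node. A \emph{decoration} of a normal term $X$ is obtained by surrounding nodes of $X$ with any number of wrappers. It reduces to $X$.

\begin{lem}\label{lem:deco}
A decoration of $X$ has every type that $X$ has.
\end{lem}
\begin{proof}
By induction on $X$, using generation. Replacing immediate subterms by their decorations changes types and declarations only up to conversion. At a node $t\,u$ as above, $\ty(t\,u)=\nf(B[u/y])$ has sort $b$. So the rule $(a,b,c)$ forms $D\to\ty(t\,u)$, and a wrapper preserves the type $\ty(t\,u)$.
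\end{proof}

\begin{defi}
Write $a\preceq c$ if there is an environment $\Theta$ such that, in every environment containing the declarations of $\Theta$, each $a$-pair is contained in a $c$-pair. Call $c$ \emph{tame} if all $c$-terms are strongly normalising.
\end{defi}

Environments can be renamed apart and concatenated. Hence $\preceq$ is a preorder and, as there are finitely many sorts, a single $\Theta$ witnesses all its instances. We fix such a $\Theta$, with variables disjoint from those of the other environments under discussion.

\begin{lem}\label{lem:order}\hfill
\begin{enumerate}[\em(1)]
\item If a normal term $X$ is a $c$-term or a type of sort $c$, then $a\preceq c$ for every domain sort $a$ of a node of $X$.
\item If $\Gamma\vdash A:a$, $\ \Gamma,y\co A\vdash B:b$ and $(a,b,c)\in\Rel$, then $a\preceq c$ and $b\preceq c$.
\item If $t$ is a normal $c$-term and $t\,u$ is typable, then $u$ is an $a$-term and $t\,u$ is a $b$-term for some $a,b\preceq c$.
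\item If $a\preceq c$ and $c$ is tame, then $a$ is tame. Every domain sort of a node of a normal type is tame.
\end{enumerate}
\end{lem}
\begin{proof}
(1) Take as witness the environment of $X$, extended by $v\co X$ in the second case. Given an $a$-pair in a larger environment, use it to wrap the node, obtaining $X'$. By Lemma~\ref{lem:deco}, either $X'$ with the type of $X$, or $(v,X')$, is a $c$-pair. It contains the given pair.

(2) For $a\preceq c$, apply (1) to $\lambda y\co\nf(A).\,f\,y$, where $f$ is a variable of type $\Pi y\co A.B$. For $b\preceq c$, take $\Gamma$ as witness and send $(Q,D)$ to $(\lambda z\co A.Q,\ A\to D)$.

(3) The term $t$ is neutral or an abstraction, so all its types are convertible to products, with convertible domains. Normalise its type of sort $c$, and apply generation and (2).

(4) In the first case, every $a$-term occurs in a $c$-term or in a type. In the second, it occurs in a decoration of the given type, which is itself a type.
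\end{proof}

We shall prove Theorem~\ref{th:good} from the following substitution property.

\begin{prop}\label{prop:sub}
Let $a$ be tame, let $(u,A)$ be an $a$-pair in $\Gamma$ with $u$ good, and let $X$ be good in $\Gamma,x\co A,\Delta$. Put $\Delta'=\nf(\Delta[u/x])$ and suppose that $\Gamma,\Delta'$ is good. Then $X[u/x]$ has a normal form, which is good in $\Gamma,\Delta'$.
\end{prop}

The proof is by induction on $a$ along the strict part of $\preceq$. Until it is complete, fix a tame sort $a$. Call a sort $c$ \emph{small} if $c\preceq a$, and \emph{low} if moreover $a\not\preceq c$. Small sorts are tame, and the induction hypothesis gives the proposition for all low sorts.

Call a normal term \emph{small} if all domain sorts of its nodes are small, and it is either a type or a $c$-term for some small $c$. By Lemma~\ref{lem:order}(1), when $c$ is small, every normal $c$-term and every normal type of sort $c$ is small. By generation and Lemma~\ref{lem:order}(2), the two immediate subterms of a small product or abstraction are small. So are the arguments $u_j$ of a small term $h\,u_1\ldots u_n$.

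\subsection{Storing types in wrappers}

Write a normal type as $\Pi y_1\co A_1\ldots\Pi y_k\co A_k.C$, where $C$ is not a product. Its \emph{components} are $A_1,\ldots,A_k$ and $C$, each in its local environment. It may be impossible to put the type of a node into a wrapper. The next lemma shows that instances of its components can be put there.

\begin{lem}\label{lem:store}
Let $w=h\,u_1\ldots u_n$ be small and neutral in $\Gamma$. Suppose that the node $h\,u_1\ldots u_i$ has a domain sort $a'$ that is not low. Let $X$ be a component of $\ty(h\,u_1\ldots u_i)$ that is not a sort, and let $\vec y$ be the variables of the $\Pi$-prefix of that type. Then:
\begin{enumerate}[\em(1)]
\item $X$ is small.
\item Let $X'$ be a decoration of $X$, formed in the local environment of $X$ prefixed by $\Theta$. Then some $a'$-pair in $\Theta,\Gamma$ has an entry containing $X'\theta$, for a substitution $\theta$ on $\vec y$, with no free variable of $X'$ outside $\vec y$ captured.
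\end{enumerate}
\end{lem}
\begin{proof}
Index the prefix so that
\[\ty(h\,u_1\ldots u_i)=\Pi y_{i+1}\co A_{i+1}\ldots\Pi y_m\co A_m.C ,\]
and let $S_j$, for $i\le j\le m$, be the part after the binder $y_j$. Thus $S_i$ is the whole type and $S_m=C$. By generation there are sorts with $A_j:a_j$, $S_j:b_j$ and $(a_j,b_j,b_{j-1})\in\Rel$.

Put $u_j:=y_j$ for $n<j\le m$, and let $\theta$ send $y_j$ to $u_j$ for $i<j\le m$. Let $\Xi$ declare $y_j\co\nf(A_j\theta)$ for $n<j\le m$; it is empty if $m\le n$. Then $\theta$ is a typed substitution into $\Gamma,\Xi$, and $h\,u_1\ldots u_j:S_j\theta$ for $i\le j\le m$. Put
\[w^*:=\lambda\Xi.\ h\,u_1\ldots u_{\max(m,n)} .\]
This is a normal term of type $\ty(w)$.

If $m\le n$, then $w^*=w$. If $m>n$, then $\ty(w)$ is a product, so $w$ is not a type, and $\ty(w)$ has a small sort. In both cases $w^*$ is small. By substitution and Subject Reduction, $a_j$ is a domain sort of the node $h\,u_1\ldots u_j$ of $w^*$. Hence every $a_j$ is small.

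We now prove (1), and find a pair of small sort in $\Theta,\Gamma,\Xi$ having $X'\theta$ as an entry. There are three cases, each using Lemma~\ref{lem:deco} to type $X'$.
\begin{enumerate}[$\bullet$]
\item $X=A_j$. It has the small sort $a_j$. Take the pair $(u_j,X'\theta)$.
\item $X=C$ is neutral with head $y_l$. As $y_l$ is an $a_l$-term, Lemma~\ref{lem:order}(3) gives a $c$-pair $(C,D)$ with $c$ small. Take the pair $(X'\theta,D\theta)$.
\item $X=C$ is neutral with head in $\Gamma$. Then $\nf(C\theta)$ is neutral, so it is not a product, and $m\ge n$. Thus $\ty(w)=\Pi\Xi.\nf(C\theta)$ is not a sort, and so has a small sort. By generation and Lemma~\ref{lem:order}(2), $\nf(C\theta)$ has a small sort. It also has sort $b_m$, and a neutral term has at most one sort. Hence $b_m$ is small. Take the pair $(h\,u_1\ldots u_m,X'\theta)$.
\end{enumerate}

Since $a'$ is small but not low, $a\preceq a'$. So the pair just found is contained in an $a'$-pair in $\Theta,\Gamma,\Xi$. If $\Xi$ is empty, we are done. Otherwise, use this $a'$-pair to wrap the node $h\,u_1\ldots u_i$ of $w^*$. The resulting decoration, together with $\ty(w)$, is a pair of small sort in $\Theta,\Gamma$, and only variables of $\Xi$ have been captured. This pair is in turn contained in an $a'$-pair in $\Theta,\Gamma$.
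\end{proof}

\subsection{Marked terms}

\emph{Marked terms} have one extra constructor, $(t\,u)^\mu$, whose \emph{mark} $\mu$ is again a marked term. The erasure $|t|$ deletes all marks. Substitution and reduction also act inside marks, and there is one extra contraction,
\[((\lambda y\co A.t)\,u)^\mu\to t[u/y].\]
If $t$ is normal, so is $|t|$.

The judgement $\Gamma\Vdash t:C$ is defined in Fig.~\ref{fig:marked}; here $\Gamma$ and $C$ are unmarked. An application must carry its type as a mark, unless its domain has a low sort.

\begin{figure}[ht]
\begin{gather*}
\frac{\Gamma\vdash t:C\quad t\text{ a variable or sort}}{\Gamma\Vdash t:C}\qquad
\frac{\Gamma\Vdash t:A\quad\Gamma\vdash B:s\quad A=_\beta B}{\Gamma\Vdash t:B}\\[4pt]
\frac{\Gamma\Vdash A:s_1\quad\Gamma,y\co|A|\Vdash B:s_2\quad(s_1,s_2,s_3)\in\Rel}{\Gamma\Vdash\Pi y\co A.B:s_3}\\[4pt]
\frac{\Gamma\Vdash A:s'\quad\Gamma,y\co|A|\Vdash t:B\quad\Gamma\vdash\Pi y\co|A|.B:s}{\Gamma\Vdash\lambda y\co A.t:\Pi y\co|A|.B}\\[4pt]
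\frac{\Gamma\Vdash t:\Pi y\co A.B\quad\Gamma\Vdash u:A\quad\Gamma\vdash A:c\quad c\text{ low}}{\Gamma\Vdash t\,u:B[|u|/y]}\\[4pt]
\frac{\Gamma\Vdash t:\Pi y\co A.B\quad\Gamma\Vdash u:A\quad\Gamma\Vdash\mu:s\quad|\mu|=_\beta B[|u|/y]}{\Gamma\Vdash(t\,u)^\mu:B[|u|/y]}
\end{gather*}
\caption{Typing rules for marked terms}\label{fig:marked}
\end{figure}

\begin{lem}\label{lem:sr}\hfill
\begin{enumerate}[\em(1)]
\item If $\Gamma\Vdash t:C$, then $\Gamma\vdash|t|:C$.
\item If $\Gamma,x\co A,\Delta\Vdash t:C$ and $\Gamma\Vdash u:A$, then $\Gamma,\Delta[|u|/x]\Vdash t[u/x]:C[|u|/x]$.
\item If $\Gamma\Vdash t:C$ and $t\to t'$, then $\Gamma\Vdash t':C$.
\end{enumerate}
\end{lem}
\begin{proof}
Given in the Appendix.
\end{proof}

\begin{lem}\label{lem:read}
If $\Gamma$ is good, $\Gamma\Vdash Z:C$ and $Z$ is normal, then $|Z|$ is good.
\end{lem}
\begin{proof}
By induction on $Z$. Under a binder, the induction hypothesis for the annotation keeps the environment good. For an application of $t$ to $u$, both $|t|$ and $|u|$ are good, and it remains to consider $\ty(|Z|)$.

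If the application has a mark $\mu$, then $|\mu|$ is normal and convertible to $\ty(|Z|)$. So it equals $\ty(|Z|)$, and it is good by the induction hypothesis.

Otherwise $\ty(|t|)=\Pi y\co A.B$ is good and $A$ has a low sort. Proposition~\ref{prop:sub} for that sort shows that $\ty(|Z|)=\nf(B[|u|/y])$ is good.
\end{proof}

To normalise marked terms, we simulate them by ordinary terms.

\begin{defi}
The relation $R\rhd t$, read ``the ordinary term $R$ \emph{realises} $t$'', is the least relation that holds between each variable or sort and itself, is compatible with the unmarked constructors, and is closed under the following clause. Let
\[R\rhd t,\qquad R'\rhd u,\qquad\mu=\Pi y_1\co\mu_1\ldots\Pi y_k\co\mu_k.\mu_{k+1}\quad(k\ge0).\]
Surround $R\,R'$ with one context $(\lambda z\co D_j.[\,\cdot\,])\,Q_j$, with $z$ fresh, for each $\mu_j$, possibly omitting those $\mu_j$ that are sorts. Suppose that $D_j$ or $Q_j$ contains a term $R_j\theta_j$, where $R_j\rhd\mu_j$, the substitution $\theta_j$ acts only on $\vec y$, and no free variable of $R_j$ outside $\vec y$ is captured. Then the resulting term realises $(t\,u)^\mu$.
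\end{defi}

\begin{lem}\label{lem:sim}\hfill
\begin{enumerate}[\em(1)]
\item If $R\rhd t$ and $R'\rhd u$, then $R[R'/x]\rhd t[u/x]$.
\item If $R\rhd t$ and $t\to t'$, then $R\to^+R''\rhd t'$ for some $R''$.
\end{enumerate}
\end{lem}
\begin{proof}
Both are inductions on $R\rhd t$. For (1), choose $\vec y$ and the other bound variables fresh for $x$ and $R'$. Then
\[(R_j\theta_j)[R'/x]=(R_j[R'/x])\theta_j',\qquad\text{where }\theta_j'(y)=\theta_j(y)[R'/x].\]

For (2), a step inside a mark takes place in some $\mu_j$. The induction hypothesis gives a non-empty reduction of $R_j$, and hence of the designated occurrence of $R_j\theta_j$. This does not affect the other contexts. For a step at the root, first contract the surrounding vacuous redexes, if any. The realiser of an abstraction is an abstraction, so we can then contract the main redex and apply (1). The other cases follow directly from the induction hypothesis.
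\end{proof}

\begin{lem}\label{lem:mark}
Let $X$ be good and small in $\Gamma$. There are a marked term $\widetilde X$ and a decoration $X'$ of $X$ in $\Theta,\Gamma$ such that $|\widetilde X|=X$, $\ X'\rhd\widetilde X$, and $\Gamma\Vdash\widetilde X:C$ whenever $\Gamma\vdash X:C$.
\end{lem}
\begin{proof}
By induction on the height of the derivation that $X$ is good. Variables and sorts are unchanged. For products and abstractions, apply the induction hypothesis to the two subterms.

Let $X=h\,u_1\ldots u_n$. Apply the induction hypothesis to each $u_i$, and treat the nodes from left to right. A node with a low domain sort receives no mark and no wrapper.

For any other node, the components of $\ty(h\,u_1\ldots u_i)$ are good, with derivations of smaller height. Those that are not sorts are small by Lemma~\ref{lem:store}(1), so the induction hypothesis marks and decorates them. Reassemble the marked components into a product, and use it as the mark of the node. Lemma~\ref{lem:store}(2) provides one wrapper for each decorated component, as the definition of $\rhd$ requires.

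In all cases, the claim about $\Vdash$ follows from generation and the rules of Fig.~\ref{fig:marked}, since each marked subterm or component has all the types of its erasure.
\end{proof}

\subsection{Substitution}

\begin{lem}\label{lem:core}
Let $\Gamma$ be good. Let $X$ be good and small in $\Gamma,x\co A$, and let $e$ be good and small with $\Gamma\vdash e:A$. Then $X[e/x]$ has a good normal form.
\end{lem}
\begin{proof}
Apply Lemma~\ref{lem:mark} to $X$ and to $e$. By Lemma~\ref{lem:deco} and substitution, $X'[e'/x]$ is a type or a $c$-term, with $c$ small, in $\Theta,\Gamma$. It is therefore strongly normalising. By Lemma~\ref{lem:sim}, so is $\widetilde X[\widetilde e/x]$; let $Z$ be a normal form of this marked term. By Lemma~\ref{lem:sr}, $Z$ is typable by $\Vdash$ in $\Gamma$. Hence $|Z|$, the normal form of $X[e/x]$, is good by Lemma~\ref{lem:read}.
\end{proof}

\begin{lem}\label{lem:app}
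In a good environment, let $t$ be a good $c$-term with $c$ small, let $e$ be good, and let $t\,e$ be typable. Then $t\,e$ has a good normal form, which is a $b$-term for some small $b$.
\end{lem}
\begin{proof}
By Lemma~\ref{lem:order}(3), $e$ is small and $t\,e$ is a $b$-term with $b$ small. If $t=\lambda y\co A.X$, apply Lemma~\ref{lem:core} to $X$. Otherwise $t$ is neutral, and $\ty(t)=\Pi y\co A.B$ is good and has sort $c$. So $B$ is good and small. Lemma~\ref{lem:core} shows that $\ty(t\,e)=\nf(B[e/y])$ is good, and hence so is $t\,e$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:sub}]
We use a subsidiary induction on the derivation that $X$ is good, for all $\Delta$. Sorts, and variables other than $x$, are immediate. For a product or abstraction, apply the induction hypothesis first to the annotation. This makes the extended environment good, so we can then apply it to the body.

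Suppose $X=t\,v$ has a head other than $x$. Then
\[\nf(X[u/x])=\nf(t[u/x])\ \nf(v[u/x]),\]
and the normal type of this term is $\nf(\ty(X)[u/x])$. The induction hypothesis applies to $t$, $v$ and $\ty(X)$.

Suppose finally that $X=x\,e_1\ldots e_n$. Each $e_j[u/x]$ has a good normal form, by the induction hypothesis. Starting from the good $a$-term $u$, apply Lemma~\ref{lem:app} $n$ times in $\Gamma,\Delta'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:good}]
First let $T$ be a normal type in a good environment. We show by structural induction that each subterm of $T$ is good if its local environment is. Only a node $t\,u$ needs attention. Here $t$ and $u$ are good, and therefore so is $\ty(t)=\Pi y\co A.B$. A domain sort of the node is tame, by Lemma~\ref{lem:order}(4). Proposition~\ref{prop:sub} now shows that $\ty(t\,u)=\nf(B[u/y])$ is good.

Thus normal types in good environments are good. By induction on length, every normal environment is good. The theorem now follows by structural induction on the term, because the type $\ty(t\,u)$ of each node is a normal type in a normal environment.
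\end{proof}

\section{Cut-free typing and proof-search}\label{sec:cf}

\begin{thm}\label{th:cf}
Every \PTS\ whose types are strongly normalising satisfies \CF.
\end{thm}
\begin{proof}
A derivation uses finitely many sorts, axioms and rules, and the types of the subsystem that they form are strongly normalising. So we may assume that there are finitely many sorts, and use Theorem~\ref{th:good}. We prove the following claim, by induction on the derivation that $M$ is good.
\begin{quote}
Let $\Gamma$ be well-formed in $\vcf$, and let $\Gamma\vdash M:A$ with $M$ good. If $A$ is a sort, or $\Gamma\vcf A:s$ for some $s$, then $\Gamma\vcf M:A$.
\end{quote}
If $M$ is a sort or a product, then $A$ is a sort, and we use generation and the induction hypothesis.

If $M=\lambda y\co A_1.N$, then $A=\Pi y\co A_1.B$, since $A$ and $A_1$ are normal. The cut-free derivation for $A$ ends with \rn{prod}, so it provides cut-free derivations for $A_1$ and $B$. Apply the induction hypothesis to $N:B$, and then rule \rn{abs}.

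If $M=h\,u_1\ldots u_n$, put $B_i=\ty(h\,u_1\ldots u_i)$, so that $B_n=A$. Each $B_i$ has a cut-free derivation of a sort. For $B_0$ this follows from the well-formedness of $\Gamma$, since weakening is admissible in $\vcf$ by induction on derivations. For $i\ge1$ it follows from the induction hypothesis. The derivation for the product $B_{i-1}$ provides one for its domain, so the induction hypothesis also types $u_i$ at that domain. Now use \rn{axiom}, then $\Pi\rn L$ with the stoups $B_{n-1},\ldots,B_0$ in its successive conclusions, and finally \rn{select}. This proves the claim.

Given a derivable normal judgement $\Gamma\vdash M:A$, apply the claim in turn to the types in $\Gamma$, to $A$ unless it is a sort, and to $M$.
\end{proof}

\begin{thm}\label{th:ep}
Every \PTS\ whose types are strongly normalising satisfies \EP. More precisely, $\Gamma\vdash M:A$ implies $\Gamma\vr M:\nf(A)$.
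\end{thm}
\begin{proof}
By induction on derivations, with the corresponding claim for well-formedness. Every case except \rn{abs} follows by applying the same rule and then \rn{red}, or, for \rn{conv}, by uniqueness of normal forms.

For \rn{abs}, the induction hypothesis gives $\Gamma,x\co A\vr M:\nf(B)$ and $\Gamma\vr\Pi x\co A.B:s$. From the latter we get $\Gamma\vr A:s_1$ and $\Gamma,x\co A\vr B:s_2$, with $(s_1,s_2,s)\in\Rel$. The normal judgement $\nf(\Gamma,x\co A)\vdash\nf(B):s_2$ is derivable. By Theorem~\ref{th:cf} and Lemma~\ref{lem:cfr}, it is derivable in $\vr$. That derivation can be moved to $\Gamma,x\co A$, which is well-formed in $\vr$, by following each use of \rn{var} with \rn{red}. Hence $\Gamma\vr\Pi x\co A.\nf(B):s$, and \rn{abs} and \rn{red} finish the case.
\end{proof}

The main theorem of the preprint~\cite{OAI26} states that if all legal terms of a \PTS, in all environments, are weakly $\beta$-normalising, then they are all strongly $\beta$-normalising. It is needed only for the next corollary.

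\begin{cor}
Every weakly normalising \PTS\ satisfies \CF.\qed
\end{cor}

The same argument recovers Poll's theorem from Theorem~\ref{th:ep}. Our hypothesis also holds in Girard's systems $\lambda U$ and $\lambda U^-$, which are not normalising: their types can be read in System~$F$, like the logical terms of Section~\ref{sec:fail}. So these systems satisfy \CF\ and \EP\ too.

We return to proof-search. For normal $\Gamma$, $M$ and $A$ with $\Gamma\vdash A:s$, the soundness and completeness theorem of~\cite[\S5]{LDM11} says that $\Gamma\vdash_{\PS}M:A$ if and only if $\Gamma\vdash M:A$. Theorems~\ref{th:cf} and~\ref{th:fail}, with Lemma~\ref{lem:cfr}, strengthen it as follows.

\begin{cor}\label{cor:ps}
Let $\Gamma$, $M$ and $A$ be normal, with $\Gamma\vdash A:s$. If all types of the \PTS\ are strongly normalising, then
\[\Gamma\vdash_{\PS}M:A\quad\text{if and only if}\quad\Gamma\vcf M:A .\]
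In $\lambda{*}$ the implication from left to right fails, even when $\Gamma$ is empty.\qed
\end{cor}

\section*{Conclusion and Further Work}

Expansion Postponement is false, and so is cut-free typability of normal forms. Both fail because the normal type of a normal term can contain a further term of the same kind, without end. When types are strongly normalising, such a descent can be simulated by reductions within the same system. It is then finite, and both properties hold. For those systems, the cuts and expansions allowed by the soundness theorem of~\cite{LDM11} are unnecessary on normal judgements.

We have not classified all systems. Our theorems leave open those that have a type which is not strongly normalising but receive no morphism from $\UU$. The counterexample uses only finitely many sorts and rules of $\UU$, and we have not tried to minimise them. We have also considered only $\beta$-conversion. Extending Theorem~\ref{th:good} to $\beta\eta$ would be relevant to proof-search restricted to $\eta$-long forms.

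\appendix
\section*{Subject Reduction for marked terms}

\begin{proof}[Proof of Lemma~\ref{lem:sr}]
Part (1) is an induction on derivations, since each rule of Fig.~\ref{fig:marked} erases to a rule of Fig.~\ref{fig:pts} with extra premisses. Thinning, and replacing a declared type by a convertible type, preserve $\Vdash$. This too is an induction, because these operations preserve every premiss that uses $\vdash$.

For (2), use induction on the derivation for $t$, and the identity $|t[u/x]|=|t|[|u|/x]$. If the first rule types $x$ itself, then $C=_\beta A$ and $C$ has a sort; thin the derivation for $u$ and convert to $C[|u|/x]$. In every other case, apply the ordinary substitution lemma to the premisses that use $\vdash$, and the induction hypothesis to the others. The sort in the premiss $\Gamma\vdash A:c$ of an unmarked application is unchanged, so it remains low. The equation on a mark is preserved by substitution.

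For (3), note that $t\to t'$ implies $|t|\red|t'|$, and use induction on the derivation. A final conversion is immediate. The remaining cases depend on the position of the step.
\begin{enumerate}[$\bullet$]
\item \emph{In the body of a binder, the function of an application, or a mark.} Apply the induction hypothesis and the same rule. The equation on the mark is stated up to conversion, so it still holds.
\item \emph{In the annotation $A$ of a binder, with $A\to A'$.} The induction hypothesis gives $A'$ the same sort. Replace the declaration $y\co|A|$ by $y\co|A'|$, and apply the same rule. For an abstraction, ordinary Subject Reduction types $\Pi y\co|A'|.B$, and we convert back to $\Pi y\co|A|.B$.
\item \emph{In the argument of an application, with $u\to u'$.} The same rule gives the type $B[|u'|/y]$. This is convertible to $B[|u|/y]$, and hence to the erased mark if there is one. Convert back to $B[|u|/y]$, which has a sort.
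\item \emph{At the root.} The function is $\lambda y\co A_0.t_0$, of type $\Pi y\co A.B$. Its derivation ends with the abstraction rule followed by conversions. So $\Gamma,y\co|A_0|\Vdash t_0:B_0$ for some $B_0$, with $|A_0|=_\beta A$ and $B_0=_\beta B$, and $|A_0|$ has a sort. Convert the type of the argument $u$ to $|A_0|$. Part (2) gives $\Gamma\Vdash t_0[u/y]:B_0[|u|/y]$, and we convert to $B[|u|/y]$.\qedhere
\end{enumerate}
\end{proof}

\end{document}
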